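\documentclass{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zu}{\breve{\mathbb Z}_p}
\newcommand{\DD}{\mathbb D}
\newcommand{\bV}{\mathbf V}
\newcommand{\bH}{\mathbf H}
\newcommand{\bD}{\boldsymbol\Delta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathscr F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\sB}{\mathsf B}
\newcommand{\sN}{\mathsf N}
\newcommand{\sT}{\mathsf T}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Log}{Log}
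\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Iw}{Iw}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Sym}{Sym}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{An explicit reciprocity law for Hirzebruch--Zagier classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a real quadratic field and $p$ any prime. We prove that the twisted triple product $p$-adic $L$-function is the image, under Perrin-Riou's logarithm, of a three-variable cohomology class interpolating generalized Hirzebruch--Zagier cycles. The identity has no undetermined $p$-adic period, because we also extend Ohta's integral $\Lambda$-adic Eichler--Shimura isomorphism to Hilbert modular surfaces. The prime may be split, inert or ramified, and nothing is assumed about residual representations.
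\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be a real quadratic field. Fornea attached a $p$-adic $L$-function $\mathscr L_p(\breve{\mathcal G},\breve{\mathcal F})$ to a nearly ordinary family of Hilbert cuspforms over $L$ and an ordinary family of elliptic cuspforms, in a paper later published jointly with Blanco-Chac\'on \cite{BF}. It interpolates square roots of central twisted triple product $L$-values at the points where the elliptic weight dominates. The main theorem of that paper is a $p$-adic Gross--Zagier formula. For all but finitely many primes $p$ split in $L$, it expresses values at balanced crystalline points through Abel--Jacobi images of generalized Hirzebruch--Zagier cycles.

The work of Darmon and Rotger \cite{DR} on triple products suggests that these formulas are specializations of a single identity. The cycles should fit into one big cohomology class, and Perrin-Riou's logarithm should take that class to the whole $p$-adic $L$-function. This goal is described, and left open, in the introduction of \cite{BF}. We prove the identity for every prime $p$.

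Put $O=\cO_L\otimes\Z_p$ and $\Lambda=\Z_p[[O^\times]]$. Let $B$ be an indefinite quaternion algebra over $\Q$ split at $p$. It determines a curve $Y$, a surface $X$ and a diagonal map $\zeta:Y\to X$. For $B=\mathrm M_2(\Q)$ these are the modular curve and the Hilbert modular surface of \cite{BF}. The other algebras account for other local signs away from $p$.

\subsubsection{The Eichler--Shimura isomorphism}
The first task is to interpolate the differentials attached to Hilbert cuspforms. Let $\bV$ be the ordinary part of the $\Lambda$-adic cohomology $H^2_c(2)$ of $X$, and let $\mathbf S^{\rm ord}$ be the module of ordinary $\Lambda$-adic cuspforms on $X$. For an unramified representation $U$ of $G_{\Q_p}$ put $\DD(U)=(U\hot\Zu)^{G_{\Q_p}}$, where $\Zu=W(\overline{\mathbb F}_p)$.

\begin{theorem}\label{A}
Let $\bV^-=\bV/\bV^+$ be the largest $\Lambda$-torsion-free quotient of $\bV$ on which inertia at $p$ acts trivially. Arithmetic Frobenius acts on $\bV^-$ as $U_p$, and the Hodge--Tate map induces a Hecke-equivariant isomorphism of $\Lambda$-modules
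\[
\ES:\DD(\bV^-)\overset{\sim}{\longrightarrow}\mathbf S^{\rm ord}.
\]
\end{theorem}

For modular curves this is a theorem of Ohta \cite{Oh}. We neither invert $p$ nor localize at a maximal ideal.

\subsubsection{The reciprocity law}
Let $R=\Lambda\hot\Z_p[[\Z_p^\times]]$ and let $\varrho$ be the universal character of the second factor. We view characters of $\Z_p^\times$ as Galois characters through the cyclotomic character. Let $\bH$ be the ordinary cohomology $H^1(1)$ of $Y$ with coefficients in $R$. It has an unramified quotient $\bH^-$, with an injection $\ES$ from $\DD(\bH^-)$ to $R$-adic forms on $Y$. Before projection to an elliptic family, the $p$-adic $L$-function is the map
\[
\cL:g\longmapsto e\,\zeta^*\big(d^{\varrho}g^{[p]}\big)
\]
from $\mathbf S^{\rm ord}$ to $R$-adic forms on $Y$ (Definition \ref{defL}). In Section \ref{class} we construct, without denominators, the \emph{big Hirzebruch--Zagier class}
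\[
\bD\in H^1\big(\Q,\Hom_\Lambda(\bV,\bH)(\varrho^{-1})\big).
\]

\begin{theorem}\label{B}
Let $p$ be any prime. The image of $\bD$ in $H^1(\Q_p,\Hom(\bV,\bH^-)(\varrho^{-1}))\otimes\Frac R$ comes from a unique class $\bD^-$ with coefficients in $\Hom(\bV^-,\bH^-)(\varrho^{-1})$. Its Perrin-Riou logarithm satisfies
\[
\ES\circ\Log(\bD^-)=\pm\,\cL\circ\ES\qquad\text{on }\DD(\bV^-).
\]
The sign depends only on the conventions for cup products and connecting maps.
\end{theorem}

In the setting of \cite{BF}, that is $B=\mathrm M_2(\Q)$ and $p$ unramified, put $\omega_{\breve{\mathcal G}}=\ES^{-1}(\breve{\mathcal G})$. Let $\eta_{\breve{\mathcal F}}$ be $\ES$ followed by the Petersson functional $J(\,\cdot\,,\breve{\mathcal F}^*)$ of \cite{BF}. By Lemma \ref{compare} the theorem then reads
\[
\big\langle\Log(\bD^-),\ \omega_{\breve{\mathcal G}}\otimes\eta_{\breve{\mathcal F}}\big\rangle=\pm\,\delta^{\bullet}\,\mathscr L_p(\breve{\mathcal G},\breve{\mathcal F}).
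\]
Here $\delta^2$ is the discriminant of $L$, and $\delta^\bullet$ is the unit interpolating the powers $\delta^r$.

Let $g$ and $f$ be ordinary cuspidal eigenforms on $X$ and $Y$ that are old at $p$. Let their weights be $(\ell_1,\ell_2)$ and $k=\ell_1+\ell_2+2r$, all at least $2$, with $r\in\Z$. Write $\alpha=\alpha_g/\alpha_f$ for the ratio of the $U_p$-eigenvalues. Let $\bD(g,f)$ be the specialization of $\bD$ to these eigenspaces at $\varrho(z)=z^r$, let $\cL(g)_f$ be the corresponding component of $\cL(g)$, and let $\ES(\omega_g)=g$.

\begin{corollary}\label{C}
With $s=-1-r$ we have
\[
\cL(g)_f=\pm\frac{1-p^r\alpha}{1-p^{s}\alpha^{-1}}\cdot
\begin{cases}
r!\,\ES\big(\exp^*\bD^-(g,f)(\omega_g)\big)&\text{if }r\ge0,\\[2pt]
\frac{(-1)^s}{s!}\,\ES\big(\log\bD^-(g,f)(\omega_g)\big)&\text{if }r<0.
\end{cases}
\]
If the weights are balanced, $\bD(g,f)$ is $1-p^s\alpha^{-1}$ times the \'etale Hirzebruch--Zagier class of weight $(\ell,k)$ and Iwahori level.
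\end{corollary}

At balanced points this is a $p$-adic Gross--Zagier formula. The case $r\ge0$ is the range of interpolation, where there is no cycle. There the corollary and the interpolation formula of \cite{BF} show that, in the setting of that paper, $\bD(g,f)$ is not in the Bloch--Kato Selmer group when the central $L$-value is non-zero.

\begin{remark}
We treat only ordinary families and the base field $\Q$. The Gross--Zagier formula is obtained at Iwahori level. We do not repeat the passage to level prime to $p$, which produces the remaining Euler factors of \cite{BF}.
\end{remark}

Huang and Kazi \cite{HK} extended the formula of \cite{BF} to inert primes and finite slope, and mention a version in families without giving its proof. The closest result to Theorem \ref{B} is the reciprocity law of Fornea and Jin \cite{FJ}, which is conditional on a conjecture about the integral cohomology of Hilbert modular surfaces. Here that role is played by Theorem \ref{A}. Alonso, Castella and Rivero \cite{ACR} construct big classes in parallel weight and state the reciprocity law as an expectation. For split $p$, Loeffler and Zerbes \cite{LZ2} study a rational Eichler--Shimura comparison in families.

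Our proof does not use the known Gross--Zagier formulas. We compute the dual exponential directly, in the spirit of Kato \cite{Ka2}; see \cite{BuS} for a recent computation of this kind on modular curves. The kernel defining $\bD$ is the twisted form of the one in \cite{BSV}. For Theorem \ref{A} we use Bloch--Kato symbols, as Wake \cite{Wa} did for curves, and a vanishing theorem at level $\Gamma_0(p^\infty)$. Its split case follows an idea of Caraiani, Gulotta and Johansson \cite{CGJ}. Its non-split case rests on He's idea \cite{He} of testing perfectoidness one residue field at a time.

\section{Automorphic forms}

Write $C=\mathbb C_p$. The word ``almost'' refers to the maximal ideal $\mathfrak m$ of $\cO_C$. The cyclotomic character $\chi$ has Hodge--Tate weight $1$, and $(\varepsilon_n)$ is a fixed generator of $\Z_p(1)$. Choose $\theta$ with $\cO_L=\Z[\theta]$. Let $\tau_1,\tau_2:O\to C$ be the two $\Z_p$-algebra maps and put $\delta=\tau_1\theta-\tau_2\theta$.

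\subsection{Shimura varieties}
Let $Y$ and $X$ be the Shimura varieties over $\Q$ of the groups $B^\times$ and $\{g\in(B\otimes L)^\times:\mathrm{Nrd}(g)\in\mathbb G_m\}$. The tame levels are compatible and sufficiently small. The level at $p$ is the group $\Iw$ of invertible integral matrices that are upper triangular modulo $p$. We write $Z$ for either variety, $d$ for its dimension and $\bar Z=Z_{\overline\Q}$, and we put $\fo=\Z_p$ or $O$ accordingly.

After Morita equivalence, the universal abelian scheme gives a $p$-divisible $\fo$-module $\mathscr G$. Its Tate module $T$ has rank two, $\wedge^2T=\fo(1)$, and $\zeta^*T_X=T_Y\otimes O$. Let $\fZ$ be the ordinary locus at level prime to $p$. It is a smooth formal scheme over $\Z_p$, also when $p$ ramifies. The canonical subgroup identifies its generic fibre with an open subset $Z^m\subset Z^{\rm an}$ that meets every geometric component. Over $Z^m$ there is an exact sequence
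\[
0\to T^\circ\to T\to T^{\et}\to0.
\]
The Igusa tower trivializes $T^{\et}$. If $v$ lifts the chosen generator, we identify $T^\circ$ with $\fo(1)$ by $w\mapsto w\wedge v$. The Serre--Tate parameter then lies in $\widehat{\mathbb G}_m\otimes\fo$. On $\fX$ we write it as $q_1\otimes1+q_2\otimes\theta$, so that $\fY$ is given by $q_2=1$. The forms $\dlog q_i$ extend to a basis of $\Omega^1$ on the Igusa tower \cite{Kz}.

\subsection{$p$-adic modular forms}
A \emph{weight} is a continuous character $\kappa:\fo^\times\to A^\times$, where $A$ is a complete semi-local noetherian $\Z_p$-algebra with finite residue fields. Objects with coefficients in $A$ are inverse limits over the finite quotients of $A$. For a finite extension $E/\Q_p$ we use $A=\cO_E$ and invert $p$ when needed.

Let $\cK_\kappa=\kappa(T^\et)$, an \'etale local system on $\fZ$, and put
\[
M_Z(\kappa)=H^0(\fZ,\cK_\kappa\otimes\Omega^d).
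\]
Let $S_Z(\kappa)$ be the submodule of cuspforms, which is everything if $Z$ is compact. Classical forms of weight $(\ell_1,\ell_2)$ on $X$ have $\kappa=\tau_1^{\ell_1-2}\tau_2^{\ell_2-2}$, and those of weight $k$ on $Y$ have $\kappa(z)=z^{k-2}$. Using the $\dlog q_i$ we also view forms as functions on the Igusa tower.

Let $\fZ_n\to\fZ$ classify the complements of $\mathscr G^\circ[p^n]$ in $\mathscr G[p^n]$. Dividing by the complement gives an isomorphism $\fZ_n\cong\fZ$. It turns the projection into $\Phi^n$, where $\Phi$ is the canonical lift of Frobenius. The operator $U_p$ is the trace of differential forms along $\Phi$, and $e=\lim U_p^{n!}$ is Hida's projector \cite{Hi}. For the universal weight $\boldsymbol\kappa:O^\times\to\Lambda^\times$ we set $\mathbf S^{\rm ord}=eS_X(\boldsymbol\kappa)$. The nearly ordinary families of \cite{BF} restrict to elements of this module, after extension of scalars.

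\subsection{The $p$-adic $L$-function}
Let $\varepsilon\in\mu_{p^n}$. Over the Igusa tower, translate the generator of the complement by $\varepsilon\otimes\theta$. Through $\fX_n\cong\fX$ this defines an automorphism $[\varepsilon]$ of the tower, given in Serre--Tate coordinates by $(q_1,q_2)\mapsto(q_1,\varepsilon q_2)$; compare \cite{Ho}. For a form $g$, Fourier inversion gives a distribution $\mu_g$ on $\Z_p$ with
\[
\int\varepsilon^a\,d\mu_g(a)=[\varepsilon]g .
\]
It is an integral measure, because at each point its Amice transform is the Serre--Tate expansion of $g$ in $q_2-1$.

\begin{definition}\label{defL}
Put $d^\varrho g^{[p]}=\int_{\Z_p^\times}\varrho\,d\mu_g$ and $\kappa_Y(z)=\boldsymbol\kappa(z)z^2\varrho(z)^2$. Define
\[
\cL:\mathbf S^{\rm ord}\longrightarrow eM_Y(\kappa_Y),\qquad\cL(g)=e\,\zeta^*\big(d^\varrho g^{[p]}\big).
\]
\end{definition}

\begin{lemma}\label{compare}
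Suppose that $B=\mathrm M_2(\Q)$ and $p$ is unramified. Let $d_1$ and $\mathcal P$ be the differential operator and the prime attached to $\tau_1$ in \cite{BF}. At $\varrho(z)=z^r$ we have $\cL(g)=\delta^r\,e\,\zeta^*(d_1^rg^{[\mathcal P]})$.
\end{lemma}

\begin{proof}
On $q$-expansions $[\varepsilon]$ multiplies $q^\xi$ by $\varepsilon^{\Tr(\xi\theta)}$. So our operator multiplies $q^\xi$ by $\Tr(\xi\theta)^r$ when $\Tr(\xi\theta)$ is a unit, and by zero otherwise. The operator of \cite{BF} does the same with $\tau_1(\xi)$. Only indices with $p^n\mid\Tr\xi$ contribute to $U_p^n\zeta^*$, and they satisfy $\Tr(\xi\theta)\equiv\delta\,\tau_1(\xi)\bmod p^n$. As $\delta$ is a unit, the claim follows in the limit.
\end{proof}

\section{Geometric theory}

\subsection{Ordinary cohomology}\label{ord}
In $\fo^2=\fo e_1\oplus\fo e_2$ consider $\Xi=\fo\times\fo^\times$ and $\Xi'=\fo^\times\times p\fo$. Let $\cD_\kappa$ be the module of $A$-valued measures on $\Xi$, modulo the relations $[av]=\kappa(a)[v]$ between Dirac measures. Through $b\mapsto be_1+e_2$ it is the module of measures on $\fo$. Let $\cA_\kappa$ be the module of continuous functions $\phi:\Xi'\to A$ with $\phi(aw)=\kappa(a)\phi(w)$.

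The monoid generated by $\Iw$ and $t=\mathrm{diag}(p,1)$ acts on $\cD_\kappa$ by push-forward, and on $\cA_\kappa$ by $(h\phi)(w)=\phi(h^{\rm adj}w)$. Both modules therefore define sheaves on $Z$ whose cohomology carries $U_p=[\Iw t\Iw]$. If $\kappa$ has finite image and $n$ is large, the measures on $\fo/p^n$ form a quotient $\cD_{\kappa,n}$ of $\cD_\kappa$.

\begin{lemma}\label{hida}
The map $\cD_\kappa\to\cA_\kappa$, $[v]\mapsto\kappa(\,\cdot\wedge v)$, is an isomorphism on ordinary cohomology, with or without compact support. So is $\cD_\kappa\to\cD_{\kappa,n}$ when it is defined.
\end{lemma}

\begin{proof}
This is Hida's contraction argument. We may assume that $A$ is finite, so that the first map factors through $\cD_{\kappa,n}$ for all large $n$. The kernel of $\cD_{\kappa,n}\to\cA_\kappa$ consists of measures of total mass zero and is killed by $t^n$. For $\phi\in\cA_\kappa$ and large $j$, the function $t^j\phi$ is the image of $\phi(e_1)[e_2]$. Hence $U_p$ is locally nilpotent on the cohomology of the kernel and of the cokernel.
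\end{proof}

Put $V_X(\kappa)=eH^2_c(\bar X,\cD_\kappa)(2)$ and $V_Y(\kappa)=eH^1(\bar Y,\cD_\kappa)(1)$. These are finite $A$-modules. The modules of the introduction are $\bV=V_X(\boldsymbol\kappa)$ and $\bH=V_Y(\kappa_Y)$. We record two standard facts.

First, the congruence covers of $X$ have first Betti number zero. Passing to the limit under the trace maps gives
\begin{equation}\label{low}
H^0(\bar X,\cD_\kappa)=H^1(\bar X,\cD_\kappa)=0
\end{equation}
for $\kappa=\boldsymbol\kappa$. After inverting $p$, the same holds for $\kappa$ of finite order.

Second, for finite $A$, Shapiro's lemma identifies the cohomology of $\cA_\kappa$ with the direct limit of the cohomology of $\kappa$ at the levels $\Gamma_0(p^n)$. On $Y$ the transition maps on $H^2$, and the operator $U_p$ on $H^0$, are divisible by $p$. So $H^2(\bar Y,\cA_\kappa)=0$ and $eH^0(\bar Y,\cA_\kappa)=0$. It follows that $V_Y(\kappa)$ is projective over $A$ and commutes with base change.

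\subsection{The Hodge--Tate map}\label{HT}
Let $F/\Q_p$ be finite. Let $\fU$ be an affine formal scheme over $\cO_F$ that is \'etale over a torus with coordinates $y_1,\dots,y_d$, and let $U$ be its generic fibre. Write $(y)\in H^1(U,\Z_p(1))$ for the Kummer class of a unit $y$.

By \cite[Lemmas 5.5, 5.6]{S1}, the group $H^i(U_C,\cO^+/p^n(i))$ is almost zero for $i>d$. For $i\le d$ it is almost the direct sum of two modules. One is free over $\cO(\fU_{\cO_C})/p^n$ on the $i$-fold cup products of distinct classes $(y_j)$, and the other is killed by $\varepsilon_1-1$. Projecting to the first summand defines, almost, a map
\[
\HT:H^d(U_C,\cO^+/p^n(d))\to\Omega^d(\fU_{\cO_C})/p^n,\qquad(y_1)\cup\dots\cup(y_d)\mapsto\textstyle\bigwedge_j\dlog y_j.
\]
It is obtained by reduction from the canonical isomorphism $H^d(U_C,\widehat\cO(d))\cong\Omega^d(U_C)$ of \cite[Proposition 3.23, Lemma 3.24]{S2}. Hence it is independent of the coordinates and takes every symbol of units to its logarithmic form. It commutes with the Galois action, with pull-back, and with traces along maps that are finite \'etale on generic fibres.

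\begin{lemma}\label{tate}
There is an integer $a$, depending only on $F$, with the following properties.
\begin{enumerate}
\item If $d=2$, the kernel of $\HT$ on $H^2(U,\cO^+/p^n(2))$ is killed by $p^a$.
\item If $d=1$, the image of $c\in H^2(U,\widehat\cO^+(1))$ in $H^1(F,\Omega^1(U_C))$ is $\partial(c)\log\chi$ for a unique $\partial(c)\in p^{-a}\Omega^1(\fU)$. The map $\partial$ commutes with traces, and $\partial(h\,(y)\cup\log\chi)=\pm h\dlog y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Tate \cite{Ta}, the groups $H^i(F,\cO_C(j))$ have bounded exponent for $j\neq0$, and $H^1(F,\cO_C)=\cO_F\log\chi$ up to bounded torsion. Apply the Hochschild--Serre spectral sequence, noting that $\cO(\fU)/p^n$ is free over $\cO_F/p^n$. In (1), the geometric degrees $0$ and $1$ carry the twists $j=2$ and $j=1$.
\end{proof}

Over $Z^m$ the structure group reduces to the stabilizer of the line $\fo e_1=T^\circ$. Evaluation at $e_1$ is then a map $\cA_\kappa\to\cK_\kappa$, and on $\cD_\kappa$ it is the total mass. Following it by $\HT$ defines
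\[
\ES:H^d(\bar Z,\cA_\kappa)(d)\longrightarrow M_Z(\kappa)\hot\cO_C .
\]
This map commutes with $G_{\Q_p}$, with the tame Hecke operators and with $U_p$.

More generally, taking the mass of each coset of $p^n\fo$ maps $\cD_\kappa$ to the direct image of $\cK_\kappa$ from $\fZ_n$. So a class $v\in V_Z(\kappa)$ gives forms $\ES_n(v)$ on the $\fZ_n$, compatible under the traces. In $U_p^n=\sum_b\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)t^n$, only the term $b$ contributes to the mass of $b+p^n\fo$. Therefore, under $\fZ_n\cong\fZ$,
\begin{equation}\label{ESn}
\ES_n(v)=\ES(U_p^{-n}v).
\end{equation}

\subsection{The unramified quotient}
Let $V_Z^-(\kappa)$ be the image of $V_Z(\kappa)$ under $\ES$, and put $\bH^-=V_Y^-(\kappa_Y)$.

\begin{proposition}\label{unr}
The representation $V_Z^-(\kappa)$ is unramified, and arithmetic Frobenius acts on it as $U_p$. The map $\ES$ induces an injection $\DD(V_Z^-(\kappa))\hookrightarrow eM_Z(\kappa)$.
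\end{proposition}

\begin{proof}
We may assume that $A$ is finite. Choose a lift $\Fr\in G_{\Q_p}$ of arithmetic Frobenius and put $\Psi=\Fr^{-1}U_p$. On forms, $\Psi$ is the trace along a lift of absolute Frobenius, so it is local for the \'etale topology of $\fZ$. It commutes with the exterior derivative and is divisible by $p$ on $\Omega^{d-1}$. Thus $\Psi^j$ tends to zero on every exact form whose primitive has bounded denominators.

Let $b_1,\dots,b_d$ be units defined over $\Zu$ and put $\omega=\bigwedge\dlog b_i$. The pull-back of $b_i$ is $b_i^p$ times a unit congruent to $1$ modulo $p$. So the pull-back of $\omega$ is $p^d\omega$ plus an exact form. Taking the trace shows that $\Psi\omega-\omega$ is exact.

On a smooth scheme, the nearby cycles of $\Z/p^n(d)$ in degree $d$ are \'etale locally generated by symbols \cite[Theorem 1.4]{BK}. Over $\overline\Q_p$ the symbols with a constant entry vanish. Every remaining entry has the form $b(1+\eta)$, with $b$ a unit defined over $\Zu$ and $\eta$ topologically nilpotent. Moreover $\dlog(1+\eta)$ is exact. Hence, for $v\in V_Z(\kappa)$, the form $\ES(v)$ is locally a combination of forms $\omega$ as above and of exact forms.

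For large $j$, therefore, $\ES(\Psi^jv)$ is defined over $\Zu$ and fixed by $\Psi$. Since $\Psi$ permutes the finite set $V_Z(\kappa)$, the same holds for every $\ES(v)$. Thus $V_Z^-(\kappa)$ lies in $(M\otimes\Zu)^{\Fr=U_p}$ for a finite $U_p$-stable submodule $M\subset eM_Z(\kappa)$. By Lang's theorem the exact functor $\DD$ takes this representation to $M$.
\end{proof}

\begin{lemma}\label{two}
Let $\lambda:O^\times\to\cO_E^\times$ have finite order. The Hodge--Tate weights of $V_X(\lambda)[1/p]$ are non-negative. The map $\ES$ takes values in cuspforms, and it is injective on the weight zero part of $V_X(\lambda)\otimes C$.
\end{lemma}

\begin{proof}
By Lemma \ref{hida}, $V_X(\lambda)[1/p]$ is a summand of $H^2_c(2)$ of a cover of $X$ of level $p^n$. The Hodge--Tate decomposition identifies the weight zero part of that group with the cuspidal $2$-forms on the cover. The form attached to $v$ restricts to $\ES_n(v)$ above $X^m$, and the preimage of $X^m$ meets every component. Now use \eqref{ESn}.
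\end{proof}

\subsection{Surjectivity}

\begin{proposition}\label{surj}
Let $A$ be finite and $g\in S_X(\kappa)$. Then $\mathfrak m g$ is contained in the image of $H^2_c(\bar X,\cA_\kappa)(2)\otimes\cO_C$ under $\ES$.
\end{proposition}

We work over $C$. Let $X_\infty\to X$ be the tower of bases $(e_1,e_2)$ of $T$ that respect the level structure and satisfy $e_1\wedge e_2=(\varepsilon_n)$. Let $\sB=\sN\rtimes\sT$ be the upper triangular subgroup of $\mathrm{SL}_2(O)$. Let $\mathcal X$ be the inverse limit of the adic minimal compactifications of level $\Gamma_0(p^n)$. Its open part is $j:X_\infty/\sB\to\mathcal X$. Consider the overconvergent \'etale sheaf
\[
\cF=j_!(\kappa\otimes_{\Z_p}\mathfrak m\cO^+).
\]
The primitive comparison theorem for constructible sheaves on proper varieties \cite[Theorem 3.13]{S2} almost identifies $H^2(\mathcal X,\cF)$ with $H^2_c(\bar X,\cA_\kappa)\otimes\cO_C$.

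Canonical subgroups embed the ordinary locus of the minimal compactification in $\mathcal X$. Let $\mathcal S$ be its closure. Since $\cF$ is overconvergent, it has the same cohomology on that locus and on $\mathcal S$.

The fundamental class of $\sN\cong\Z_p^2$ extends to $\sB$, with coefficients in the orientation character $\mathrm{or}$ of $\sN$. Indeed, take the image of $1$ under
\[
H^0(\sT,\Z_p)=H^2(\sB,\Z_p[[\sB/\sT]]\otimes\mathrm{or})\longrightarrow H^2(\sB,\mathrm{or}).
\]
On the Igusa tower this class is the cup product of the two Kummer classes of the extension $T$, so $\HT$ takes it to $\dlog q_1\wedge\dlog q_2$. A cuspform with finite coefficients vanishes near the cusps. Multiplying the class by an element of $\mathfrak m g$ therefore gives a class in $H^2(\mathcal S,\cF)$ whose image under $\HT$ is that element. It remains to prove:
\begin{equation}\label{goal}
H^2(\mathcal X,\cF)\longrightarrow H^2(\mathcal S,\cF)\quad\text{is almost surjective.}
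\end{equation}

For $i=1,2$ there is a Hodge--Tate sequence
\begin{equation}\label{HTseq}
0\to\omega_i^{-1}\otimes\widehat\cO(1)\to T\otimes_{O,\tau_i}\widehat\cO\to\omega_i\otimes\widehat\cO\to0 .
\end{equation}
Let $w_i\in\mathbb P^1$ be the ratio of the images of $e_1$ and $e_2$ in $\omega_i$. We use two known facts.
\begin{itemize}
\item The period map $(w_1,w_2)$ extends to the minimal compactification at infinite level. A rank one point has period in $\mathbb P^1(L\otimes\Q_p)$ exactly when it is ordinary or a cusp, and the period is then the line $T^\circ$ \cite[\S\S3.3, 4.1]{S3}. Thus $\mathcal S=\{w_1=w_2=0\}/\sB$.
\item The extension class of \eqref{HTseq}, viewed as a map $\omega_i^2\to\Omega^1_X$, is the Kodaira--Spencer map up to sign (\cite{Fa} for curves, \cite{RC} in general). In particular the two images span $\Omega_X^1$.
\end{itemize}

\subsubsection{Inert and ramified case}
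Let $x\in\mathcal X$ be a point which is not a cusp, and let $K_x$ be its completed residue field with its rank one valuation. Let $h(x)$ be the rank of the $K_x$-linear map
\[
\Omega^1_X\otimes K_x\longrightarrow H^1\big(K_x,\widehat{\overline{K_x}}(1)\big),\qquad\dlog y\mapsto(y).
\]

\begin{lemma}\label{field}
The group $H^b(K_x,\kappa\otimes\cO_{\overline{K_x}})$ is almost zero for $b>h(x)$.
\end{lemma}

\begin{proof}
Choose algebraic \'etale coordinates $y_1,y_2$ of absolute value one at $x$. Adjoin all $p$-power roots of $h(x)$ of them, chosen so that their classes span the image of the map above. The Galois group has cohomological dimension at most $h(x)$, and both classes $(y_i)$ vanish over the extension. By almost purity it suffices to show that its completion is perfectoid.

Let $K$ be the subfield of this completion consisting of the elements algebraic over $C(y_1,y_2)$. It is dense and henselian. Put $\Omega=\Omega_{\cO_K/\cO_C}$. We use three results of Gabber and Ramero \cite[\S\S6.3, 6.5, 6.6]{GR}. The module of differentials of a valuation ring extending $\cO_C$ is torsion-free. The different of a finite extension almost kills its relative differentials. Finally, $\widehat K$ is perfectoid if $\Omega_{\cO_{\overline K}/\cO_K}=0$.

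The last condition holds if $\Omega$ is divisible. So it is enough to show that $\dlog y$ is infinitely $p$-divisible in $\Omega$ for $y=y_1,y_2$. Suppose that $\dlog y\notin p^c\Omega$, and let $K_n=K(y^{1/p^n})$. If $a\neq0$ kills $\Omega_{\cO_{K_n}/\cO_K}$, then
\[
ap^{-n}\dlog y=a\dlog y^{1/p^n}\in\Omega\otimes\cO_{K_n}.
\]
Faithful flatness gives $|a|<|p^{n-c}|$. Hence the different of $K_n/K$ is almost divisible by $p^{n-c}$, and $\Tr(\cO_{K_n})\subset p^{n-c-1}\cO_K$. The normalized traces are therefore uniformly bounded. They extend to a Galois-invariant projection $\widehat{K_\infty}\to\widehat K$.

By assumption the Kummer cocycle of $y$ is the coboundary of an element of $\widehat{\overline K}$. This element lies in $\widehat{K_\infty}$ by the Ax--Sen--Tate theorem. Applying the projection shows that the cocycle is zero. Then $y$ has all its $p$-power roots in $K$, contradicting $\dlog y\notin p^c\Omega$.
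\end{proof}

\begin{proof}[Proof of \eqref{goal} when $p$ does not split]
If $w_i(x)\ne0$, the line $Oe_1$ splits \eqref{HTseq} over $K_x$. Hence
\[
h(x)\le\#\{i:w_i(x)=0\},
\]
and $h(x)\le1$ outside $\mathcal S$.

We claim that $h(x)=0$ if $x\notin\mathcal S$ and the closure of $x$ has dimension two. Otherwise $w_i(x)=0$ for some $i$. Let $x_0\in X$ be the image of $x$, and lift $x$ to $X_\infty$. An element $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of the decomposition group preserves the condition $w_i=0$, so $\tau_i(c)=0$. Since $L\otimes\Q_p$ is a field, $c=0$. Thus the decomposition group lies in $\sB$, and $K_x=K_{x_0}$.

The residue field of the valuation of $K_{x_0}$ has transcendence degree two. Lift a separating transcendence basis to functions $y_1,y_2$. By the stability theorem of Grauert and Remmert, $K_{x_0}$ is finite unramified over the Gauss completion of $C(y_1,y_2)$. The computation of Section \ref{HT} then shows that $(y_1)$ and $(y_2)$ are independent. So $h(x)=2$, a contradiction.

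Let $\mathcal R^b$ be the $b$-th direct image of $\cF$ on the spectral space $|\mathcal X|$, restricted to the complement of $\mathcal S$ and extended by zero. Its stalks vanish at the cusps, and elsewhere outside $\mathcal S$ they are almost the groups of Lemma \ref{field}. The obstruction to \eqref{goal} has graded pieces that are subquotients of the groups $H^{3-b}(|\mathcal X|,\mathcal R^b)$.

The cohomological dimension of a spectral space is at most its Krull dimension \cite{Sd}, which disposes of $b=0$. For $b\ge2$ the sheaf $\mathcal R^b$ is almost zero. Finally, $\mathcal R^1$ is the direct limit of its extensions by zero from quasi-compact opens $\mathcal U$ disjoint from $\mathcal S$. Each of these is almost supported on the closure of $\mathcal U\cap\{w_1=0\text{ or }w_2=0\}$. This closure consists of specializations of points of that set, so it has dimension at most one by the argument just given. Hence $H^2(|\mathcal X|,\mathcal R^1)$ is almost zero.
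\end{proof}

\subsubsection{Split case}
We use the following form of Scholze's theorem on the anticanonical tower; compare \cite{CGJ}. Fix a pair of $\Q_p$-rational lines. The pairs of lines transversal to it form an affine plane in $\mathbb P^1\times\mathbb P^1$.

\begin{quote}
$(*)$ Let $\Gamma\subset\mathrm{SL}_2(O)$ be a closed subgroup fixing the pair. Let $\mathcal W$ be the preimage under the period map of a $\Gamma$-stable product of closed discs and circles in that plane. If $\mathcal W$ contains no cusp, then $\mathcal W/\Gamma$ is affinoid perfectoid.
\end{quote}

Indeed, in a basis adapted to the pair, a power of $\mathrm{diag}(p,1)$ moves $\mathcal W$ into the anticanonical locus and keeps $\Gamma$ inside $\Gamma_0(p^\infty)$. For the Siegel variety that locus is affinoid perfectoid at level $\Gamma_0(p^\infty)$ \cite[\S3.2]{S3}. So is any inverse limit of spaces finite over it \cite[Theorem 10.11]{BS}. The set $\mathcal W$ is rational at infinite level, so it comes from a rational subset at the level of an open normal subgroup of $\Gamma$. One concludes by dividing by the free action of a finite group.

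\begin{proof}[Proof of \eqref{goal} when $p$ splits]
Here $\sB=\sB_1\times\sB_2$, with $\sB_i=\sN_i\rtimes\sT_i$. A class on $\mathcal S$ extends to the open set $\{|w_1|,|w_2|\le\rho\}/\sB$ for small $\rho$. Choose $\rho\in p^\Q\setminus p^\Z$, and let $\mathcal W_i$ be the locus $|w_i|=\rho$, $|w_{3-i}|\le\rho$ at infinite level. It contains no cusp, since cusps have rational periods.

It suffices to show that $H^2((\mathcal W_1\cup\mathcal W_2)/\sB,\cF)$ is almost zero. The class then almost glues with the zero class on the locus $\max|w_i|\ge\rho$. By $(*)$ for the pair $(e_1,e_1)$, the space $(\mathcal W_1\cap\mathcal W_2)/\sB$ has almost no higher cohomology. By Mayer--Vietoris and symmetry, we are reduced to $H^2(\mathcal W_2/\sB,\cF)$.

Apply $(*)$ to $\mathcal W_2$ and the pair $(e_2,e_1)$, which is fixed by $\sT_1\times\sB_2$. Put
\[
N=H^0\big(\mathcal W_2/(\{\pm1\}\times\sB_2),\cF\big),\qquad\overline\sT=\sT_1/\{\pm1\}.
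\]
The groups $\sN_1$ and $\overline\sT$ have $p$-cohomological dimension one. So the group in question is almost $H^1(\overline\sT,H^1(\sN_1,N))$. The module $H^1(\sN_1,N)$ is a $\overline\sT$-equivariant quotient of a character twist $N'$ of $N$. As $H^1(\overline\sT,-)$ is right exact, it is enough that $H^1(\overline\sT,N')$ be almost zero. This holds because $\mathcal W_2/(\sT_1\times\sB_2)$ is affinoid perfectoid.
\end{proof}

This completes the proof of Proposition \ref{surj}.

\begin{proof}[Proof of Theorem \ref{A}]
Let $A$ be finite. By Proposition \ref{unr}, $N=\DD(V_X^-(\kappa))$ is a submodule of $eM_X(\kappa)$, and $N\otimes\cO_C$ is the span of $\ES(V_X(\kappa))$. Apply $e$ to Proposition \ref{surj} and use Lemma \ref{hida}. This gives $\mathfrak m\cdot eS_X(\kappa)\subset N\otimes\cO_C$, hence $eS_X(\kappa)\subset N$. Inverse limits of finite modules are exact, so
\[
\mathbf S^{\rm ord}\subset\DD(V_X^-(\boldsymbol\kappa))\subset eM_X(\boldsymbol\kappa).
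\]
The constant terms of an element of the middle module vanish at all characters of finite order, by Lemma \ref{two}. They are therefore zero, and the first inclusion is an equality.

It remains to see that $V_X^-(\boldsymbol\kappa)=\bV^-$. The left side is torsion-free and unramified. By Lemma \ref{two} and generic flatness, the fibre of $\ker(\ES)$ has positive Hodge--Tate weights at a Zariski dense set of characters of finite order. So $\ker(\ES)$ maps to zero in every torsion-free unramified quotient of $\bV$.
\end{proof}

\section{An explicit reciprocity law}

\subsection{The big Hirzebruch--Zagier class}\label{class}
Write $v\in O^2$ as $v_1+\theta v_2$ with $v_i\in\Z_p^2$, and put $u(v)=v_2\wedge v_1$. Then $u(av)=\Nm(a)u(v)$ for $a\in O$, and $u(hv)=\det(h)u(v)$ for $h\in\mathrm M_2(\Z_p)$. Define characters
\[
\sigma(z)=z^{-1}\varrho(z)^{-1},\qquad\nu=\boldsymbol\kappa\cdot(\sigma\circ\Nm)^{-1},
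\]
and extend $\sigma$ by zero to $p\Z_p$. The restriction of $\nu$ to $\Z_p^\times$ is $\kappa_Y$. So the formula
\[
\br([v])(w)=\nu(w\wedge v)\,\sigma(u(v))
\]
defines a map of sheaves $\br:\zeta^*\cD_{\boldsymbol\kappa}(2)\hot_\Lambda R\to\cA_{\kappa_Y}(1)(\varrho^{-1})$ on $Y$.

Take the long exact sequence of the cone of the induced map from $R\Gamma(\bar X,\cdot)$ to $R\Gamma(\bar Y,\cdot)$. By Section \ref{ord}, the terms $H^1(\bar X,\cdot)$ and $H^2(\bar Y,\cdot)$ vanish. We get an extension of $H^2(\bar X,\cdot)$ by $H^1(\bar Y,\cdot)$. Pull it back to $\bV$ and push it out along $e$, to obtain an exact sequence of $R[G_\Q]$-modules
\begin{equation}\label{ext}
0\to\bH(\varrho^{-1})\to\mathbf E\to\bV\otimes_\Lambda R\to0 .
\end{equation}

\begin{lemma}
The sequence \eqref{ext} splits as a sequence of $R$-modules.
\end{lemma}

\begin{proof}
Since $\bH$ is projective over $R$, the obstruction is a Galois-invariant element $y$ of $N\otimes_\Lambda\bH(\varrho^{-1})$, where $N=\Ext^1_\Lambda(\bV,\Lambda)$. Choose $\gamma$ in the inertia group at $p$ such that $z=\chi(\gamma)$ has infinite order. The local structure of ordinary modular Galois representations \cite{Wi} gives $(\gamma-1)(\gamma-z\kappa_Y(z))=0$ on $\bH$. If $\gamma_N$ denotes the action on $N$ alone, then $y$ is killed by
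\[
\big(\gamma_N^{-1}-\varrho(z)^{-1}\big)\big(\gamma_N^{-1}-z^3\boldsymbol\kappa(z)\varrho(z)\big).
\]
For any automorphism $b$ of $N$, the operator $b-\varrho(z)^{\pm1}$ is injective on $N[[\Z_p^\times]]$. Indeed, modulo an open ideal of $\Lambda$ the automorphism $b$ has some finite order $m$, and $1-\varrho(z)^m$ is injective. As $N\otimes\bH$ is a summand of a finite sum of copies of $N[[\Z_p^\times]]$, we get $y=0$.
\end{proof}

\begin{definition}
The class $\bD\in H^1(\Q,\Hom_\Lambda(\bV,\bH)(\varrho^{-1}))$ is the class of \eqref{ext}.
\end{definition}

For a point $x:R\to\cO_E$ we write $\lambda$ for the induced weight on $O^\times$. Subscripts $x$ and $\lambda$ denote base change to $E$.

\subsection{The dual exponential}
Let $x$ be a point where $\lambda$ has finite order and $\varrho=\psi^{-1}$, with $\psi$ of conductor $p^m>1$. Put $F=\Q_p(\mu_{p^m})$ and $\tau(\psi)=\sum_u\psi(u)\varepsilon_m^u$.

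\begin{theorem}\label{exp}
For $v\in(\bV_\lambda\otimes_{\Q_p}C)^{G_F}$, the class $\ES(\bD_x(v))$ in $H^1(F,M_Y(\kappa_{Y,x})\hot C)$ is
\[
\pm\,p^{-m}\tau(\psi)\,U_p^m\,\cL_x\big(U_p^{-m}\ES(v)\big)\cdot\log\chi .
\]
\end{theorem}

\begin{proof}
By \eqref{low}, the map $\bV_\lambda\to H^2(\bar X,\cD_\lambda(2))[1/p]$ lifts to a class $c\in H^2(X,\cD_\lambda(2)\otimes\bV_\lambda^\vee)$. Up to sign, $\bD_x$ is the ordinary projection of the image of $\br(c)$ under the Hochschild--Serre edge map. Scale $c$ and $v$ so that both are integral.

Over $Y^m_F$, the map $\br$ followed by evaluation at $e_1$ is a map $\beta:\cD_\lambda(2)\to\cK_{\kappa_Y}(1)$. Contracting $\beta(c)$ with $v$ gives a class
\[
c_Y\in H^2\big(Y^m_F,\cK_{\kappa_Y}\otimes\widehat\cO^+(1)\big),
\]
and $\ES(\bD_x(v))=\pm e\,\partial(c_Y)\log\chi$. We shall prove that
\begin{equation}\label{key}
\partial(c_Y)=\pm\,p^{-m}\sum_{u\in(\Z/p^m)^\times}\psi(u)\,U_p^m\,\zeta^*\,[\varepsilon_m^u]\,U_p^{-m}\ES(v).
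\end{equation}
This suffices, because $\sum_u\psi(u)[\varepsilon_m^u]g=\tau(\psi)\,d^{\psi^{-1}}g^{[p]}$. Fix a large $n$. Below, $\approx$ denotes congruence modulo $p^{n-a}$ for some $a$ independent of $n$ and of the charts.

\emph{Coordinates.} Cover $\fY$ by \'etale charts $\fU_Y$, each closed in an affine $\fU$ that is \'etale over $\fX_{\cO_F}$. We may assume that $T^\et$ is trivialized on $\fU$ modulo a power of $p$ so high that $\cK_\lambda$ and $\cK_{\kappa_Y}$ are trivialized modulo $p^n$. The lifts to $\mathscr G[p^n]$ of the generator form a torsor under $\mu_{p^n}\otimes O=\mu_{p^n}\oplus\mu_{p^n}\theta$. After shrinking, this is the Kummer torsor of two units $Q_1,Q_2$. Its second component is trivialized on $\fU_Y$, so we may take $Q_2=1$ there.

The $Q_i$ agree with the Serre--Tate coordinates up to $p^n$-th powers. Hence they are toric coordinates on $\fU$, and $y_i=Q_i^{1/p^n}$ are toric coordinates on $\fU_n=\fU\times_\fX\fX_n$. Write
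\[
\ES_n(v)=h_n(y_1,y_2)\dlog y_1\wedge\dlog y_2,\qquad h_n=\sum_{0\le i,j<p^n}a_{ij}\,y_1^iy_2^j,
\]
with $a_{ij}\in\cO_E\otimes\cO(\fU)$. Here we use that $v$ is $G_F$-invariant.

\emph{The class on the surface.} Take masses modulo $p^n$ in $c$ and contract with $v$. This gives a class $c_n\in H^2(U_n,\cO_E\otimes\cO^+/p^n(2))$ whose image under $\HT$ is $\ES_n(v)$. By Lemma \ref{tate}(1),
\[
p^ac_n=p^a\,h_n\,(y_1)\cup(y_2).
\]

\emph{Restriction to the curve.} The part of $U_n$ above $U_Y$ is $U_{Y,n}\times\mu_{p^n}$. The function $y_2$ is the coordinate on the second factor. It is also the value of $u$, in $\Z/p^n(1)$, on the universal lift of the generator. Since $\sigma(z)=z^{-1}\psi(z)$, the map $\beta$ has the following description modulo $p^n$. Restrict to the locus where $y_2=\varepsilon_n^u$ is primitive, multiply by $\psi(u)\,y_2^{\otimes-1}$, and take the trace to $U_Y$.

For a primitive $\varepsilon\in\mu_{p^n}$, the class $(\varepsilon)\otimes\varepsilon^{\otimes-1}$ in $H^1(\Q_p(\mu_{p^n}),\Z/p^n)$ is the homomorphism
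\[
(\chi-1)/p^n\equiv p^{-n}\log\chi\pmod{p^{n-1}}.
\]
By Lemma \ref{tate}(2), $\partial$ is determined modulo $p^{n-1-a}$ by the reduction of a class modulo $p^{n-1}$. Together with the projection formula, this gives
\[
\partial(c_Y)\approx\pm\,p^{-n}\sum_{u\in(\Z/p^n)^\times}\psi(u)\,\Tr_{\fU_{Y,n}/\fU_Y}\big(h_n(y_1,\varepsilon_n^u)\dlog y_1\big).
\]

\emph{Descent to level $m$.} The trace of $y_1^i\dlog y_1$ is $\dlog Q_1$ for $i=0$, and zero for $0<i<p^n$. The sum $\sum_u\psi(u)\varepsilon_n^{uj}$ vanishes unless $p^{n-m}\mid j$. So the right side equals
\[
\pm\,p^{-m}\sum_{u\in(\Z/p^m)^\times}\psi(u)\sum_{0\le j<p^m}\zeta^*(a_{0,\,p^{n-m}j})\,\varepsilon_m^{uj}\dlog Q_1 .
\]
The form $\ES_m(v)$ is the trace of $\ES_n(v)$, so it retains the terms in which $p^{n-m}$ divides both $i$ and $j$. The last expression is therefore the previous one with $n$ replaced by $m$.

Under $\fX_m\cong\fX$, the form $\ES_m(v)$ becomes $U_p^{-m}\ES(v)$ by \eqref{ESn}. Restriction to $Q_2^{1/p^m}=\varepsilon_m^u$ becomes $\zeta^*[\varepsilon_m^u]$, and the trace becomes $U_p^m$. The forms $\dlog Q_i^{1/p^m}$ become the $\dlog q_i$ modulo $p^{n-m}$. Thus \eqref{key} holds up to $\approx$. Letting $n$ grow proves it.
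\end{proof}

\subsection{Perrin-Riou's logarithm}
Let $U$ be a finite $R$-module with an unramified action of $G_{\Q_p}$, and let $\varphi=\Fr^{-1}$ on $\DD(U)$. Perrin-Riou's logarithm is an $R$-linear map
\[
\Log:H^1(\Q_p,U(\varrho^{-1}))\longrightarrow\DD(U)\otimes\Frac R .
\]
It is regular at every point $x$ where $U_x(\varrho_x^{-1})$ has no subquotient $E(1)$, and there it specializes to
\begin{equation}\label{PR}
\begin{cases}
p^m\tau(\psi)^{-1}\varphi^m\exp^*&\text{if }\varrho_x=\psi^{-1}\text{ has conductor }p^m>1,\\[2pt]
r!\,\mathcal E_r\exp^*&\text{if }\varrho_x=z^r,\ r\ge0,\\[2pt]
\frac{(-1)^s}{s!}\,\mathcal E_r\log&\text{if }\varrho_x=z^r,\ r=-1-s<0,
\end{cases}
\end{equation}
where $\mathcal E_r=(1-p^r\varphi)(1-p^{-1-r}\varphi^{-1})^{-1}$. See \cite[Theorem B.5]{LZ1} and \cite[\S8.2]{KLZ}. In those references the cyclotomic variable is an additional one. We identify it with $\varrho$, and $H^1$ commutes with this base change wherever $H^2$ vanishes.

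\begin{proof}[Proof of Theorem \ref{B}]
All Galois modules and Galois cohomology groups below are finite over $R$. We work on a dense open subset of $\operatorname{Spec}R[1/p]$ on which they are locally free and commute with specialization.

We first show that $\bD$ vanishes on $\bV^+$ after projection to $\bH^-$. Take a point $x$ where $\lambda$ and $\sigma$ have finite order and $\kappa_Y\ne1$. There $\br$ factors through local systems with finite monodromy. Consider the relative cohomology of a finite \'etale cover of $X$ with respect to the preimage of an affine open of $Y$. It is de Rham \cite{Be}. The specialization of \eqref{ext} is built from it by pull-back, push-out and passage to subquotients, within de Rham representations. So the image of $\bD_x$ lies in $H^1_g(\Q_p,N)$, where
\[
N=\Hom(\bV_\lambda^+,\bH_x^-)(1)(\sigma).
\]

By Lemma \ref{two}, the Hodge--Tate weights of $N$ are at most $0$. Those of $N^\vee(1)$ are then at least $1$, so $D_{\rm cris}(N^\vee(1))^{\varphi=1}=0$. The Bloch--Kato dimension formulas give $\dim H^1_g(\Q_p,N)=\dim H^0(\Q_p,N)$. For fixed $\lambda$ this vanishes for all but finitely many $\sigma$, as $\bH^-$ is unramified. Such points are Zariski dense. This proves the existence of $\bD^-$, and the vanishing of $H^0$ proves its uniqueness.

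Now take $U=\Hom(\bV^-,\bH^-)$. By Proposition \ref{unr} we have $\varphi^{-1}(h)=U_p\,h\,U_p^{-1}$ for $h\in\DD(U)$. Let $x$ be as in Theorem \ref{exp}. Since $\bV_\lambda$ is Hodge--Tate, every element of $\DD(\bV_\lambda^-)$ lifts to $(\bV_\lambda\otimes C)^{G_F}$. By Kato \cite[Chapter II, \S1]{Ka1}, a class $y\in H^1(F,U_x)$ becomes $\exp^*(y)\log\chi$ after tensoring with $C$. Theorem \ref{exp} therefore says
\[
\ES\circ\exp^*(\bD_x^-)=\pm\,p^{-m}\tau(\psi)\,U_p^m\circ\cL_x\circ U_p^{-m}\circ\ES .
\]
By the first line of \eqref{PR}, the two sides of the theorem agree at $x$. These points are Zariski dense. An $R$-adic form vanishing on a dense set is zero, as one sees on Serre--Tate expansions.
\end{proof}

\subsection{Specialization at crystalline points}

\begin{proof}[Proof of Corollary \ref{C}]
Localize at the point $x=(g,f,r)$ of the $R$-algebra generated by the Hecke operators on $X$ and $Y$. Classical cuspidal cohomology is concentrated in the middle degree. So $\bV$ and $\bH$ are flat at $x$, and their fibres are the classical eigenspaces $V_g$ and $H_f$.

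As $g$ and $f$ are old at $p$, the local representation $\Hom(V_g,H_f)(-r)$ is pure of weight $-1$. It has neither $E$ nor $E(1)$ as a subquotient. Let $N$ be the image of $\Hom(\bV,\bH^-)(\varrho^{-1})$ in $\Hom(\bV^+,\bH^-)(\varrho^{-1})$. It is torsion-free, and $H^0(\Q_p,N/aN)$ vanishes at $x$ for every $a\in R$. Hence $H^1(\Q_p,N)$ is torsion-free at $x$. It follows that $\bD^-$ is regular at $x$, and so is $\Log$. Since $\varphi=\alpha$ there, the formula follows from Theorem \ref{B} and \eqref{PR}.

Suppose that the weights are balanced. Then $\sigma(z)=z^s$ and $\nu=\tau_1^{\ell_1-2-s}\tau_2^{\ell_2-2-s}$ have non-negative exponents. Let $\br'$ be defined like $\br$, with the polynomial $u(v)^s$ in place of $\sigma(u(v))$. It factors through the Clebsch--Gordan projection
\[
\Sym^{\ell_1-2}T\otimes\Sym^{\ell_2-2}T\longrightarrow\Sym^{k-2}T(s).
\]
The associated extension class $\Delta_{\ell,k}$ is the \'etale Hirzebruch--Zagier class, that is, the Abel--Jacobi image of the graph of $\zeta$ with these coefficients.

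The difference $\br'-\br$ is supported where $p\mid u(v)$. The measure $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)t\mu$ is supported inside this set if $b\in\Z_p+pO$, and outside it otherwise. So the terms of $U_p$ on $X$ that contribute are exactly the terms of $U_p$ on $Y$. As $\br'(t\mu)=p^s\,t\br'(\mu)$, we obtain
\[
(\br'-\br)\circ U_p=p^s\,U_p\circ\br'.
\]
Therefore $\bD(g,f)=(1-p^s\alpha^{-1})\Delta_{\ell,k}$.
\end{proof}

\end{document}
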